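\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DL}{\operatorname{DL}}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\pt}[1]{\langle #1 \rangle}

\begin{document}

\title[Rank-one deflation of a general tensor]{Rank-one deflation of a general tensor\\ never terminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deflation subtracts from a tensor a best rank-one approximation, or any critical one, and repeats this with the residual. For a matrix it ends with the singular value decomposition. We prove that for almost every tensor of order at least three it never ends, whichever critical points are chosen. This holds in every partially symmetric format and for every inner product. The reason is that, after any number of steps, the residual is still a general point of the variety dual to the rank-one tensors. We show that the varieties of finitely deflatable tensors of Horobe\c{t} and Turatti never fill the tensor space, and that a general tensor is not two-orthogonal, as predicted by Ribot, Horobe\c{t}, Seigal and Turatti. We also determine all formats in which deflation lowers the rank of a general tensor.
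\end{abstract}

\maketitle

\section{Introduction}

The singular value decomposition of a real matrix $A$ can be found one term at a time. One subtracts from $A$ a closest matrix of rank one, does the same with the residual, and so on. By the Eckart-Young Theorem, each step lowers the rank by one, the first $r$ terms add up to a best rank-$r$ approximation of $A$, and the process reaches zero. This procedure is called \emph{deflation}. It also reaches zero if at each step we subtract an arbitrary critical point of the distance function on the rank-one matrices.

Deflation makes sense for tensors of any order, and it terminates for orthogonally decomposable tensors \cite{ZG}. But Stegeman and Comon \cite{SC} found that its first step does not lower the rank of a general $2\times2\times2$-tensor, and may raise it. Vannieuwenhoven, Nicaise, Vandebril and Meerbergen \cite{VNVM} proved generic non-existence results for decompositions of minimal length whose truncations are best approximations. This leaves open whether deflation can reach zero after a larger number of steps.

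Horobe\c{t} and Turatti \cite{HT} asked for which tensors this happens. They introduced the variety $\DL_r$ of tensors that can be deflated to zero in at most $r$ steps, and determined it for symmetric tensors, where it consists of the weakly orthogonally decomposable ones. For ordinary tensors there are many more examples, and the number of steps may exceed the rank. Ribot, Horobe\c{t}, Seigal and Turatti \cite{RHST} showed that the deflations that work in every order are the \emph{two-orthogonal} decompositions, in which any two terms are orthogonal in at least two factors. They proved that a general $2\times2\times2$-tensor has no such decomposition, and predicted the same for all formats of order at least three. We will prove that a general tensor has no terminating deflation of any kind.

To see what is special about matrices, suppose that $A$ is square. The first residual is a general singular matrix, and the second lies in the smaller variety of matrices of corank at least two. For a tensor, the singular matrices are replaced by the dual variety $Y$ of the variety of rank-one tensors, and the first residual of a general tensor is a general point of $Y$ \cite[Section 5]{DHOST}. We show that from order three on there is no further descent.

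Let
\[ T=S^{d_1}\CC^{n_1+1}\otimes\cdots\otimes S^{d_p}\CC^{n_p+1}, \qquad n_\ell,d_\ell\geq1, \]
and call $D:=d_1+\cdots+d_p$ the \emph{order}. Fix any inner product on the real tensors in $T$ and extend it to a complex bilinear form $(.|.)$. A \emph{deflation of length $r$} of $f\in T$ is a sequence $x_1,\ldots,x_r$ in which $x_j$ is a critical rank-one tensor for the residual $f_{j-1}$, where $f_j:=f-x_1-\cdots-x_j$. It is \emph{non-isotropic} if $(x_j|x_j)\neq0$ for all $j$. This is automatic when the $x_j$ are real.

\begin{thm}\label{thm:Main}
Let $D\geq3$, let $r\geq1$, and let $Z$ be a proper closed subset of $Y$. If $f\in T$ is sufficiently general, then every non-isotropic deflation of $f$ of length $r$ satisfies $f_r\in Y\setminus Z$. If $r\geq2$, then moreover $f_r$ is not perpendicular to the tangent space at $x_{r-1}$ of the variety of rank-one tensors. For the Frobenius inner product, all deflations of length $r$ of a sufficiently general $f$ are non-isotropic.
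\end{thm}

Over the real numbers this has the following consequence.

\begin{cor}\label{cor:Real}
Let $D\geq3$. For all real tensors $f$ outside a set of measure zero, no real deflation of $f$ reaches zero. Furthermore, for no $r\geq2$ do the terms of a real deflation of length $r$ add up to a best approximation of $f$ of real rank at most $r$.
\end{cor}

The next two results concern the Frobenius inner product. The varieties $\DL_r$ are defined by taking a closure at every step, so the first of them requires an additional argument about limits.

\begin{thm}\label{thm:DL}
If $D\geq3$, then $\DL_r\neq T$ for every $r$. In particular, a sufficiently general real tensor in $\RR^{n_1+1}\otimes\cdots\otimes\RR^{n_p+1}$ with $p\geq3$ is not two-orthogonal.
\end{thm}

\begin{thm}\label{thm:Rank}
Let $D\geq3$ and $r\geq1$, and let $f_r$ be the last residual in a deflation of length $r$ of a sufficiently general $f\in T$.
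\begin{enumerate}
\item If all $d_i$ equal $1$ and $n_\ell+1\geq\prod_{i\neq\ell}(n_i+1)$ for some $\ell$, then the rank of $f_r$ is one less than that of $f$, independently of $r$.
\item In all other formats, the rank of $f_r$ is at least that of $f$.
\end{enumerate}
\end{thm}

Here ranks are taken over $\CC$. Theorem~\ref{thm:Rank} extends the observation of \cite{SC} to all formats; for related results on Waring rank see \cite{OST}. Throughout, \emph{sufficiently general} means outside a proper Zariski closed subset, which may depend on $r$ and $Z$.

In Section~\ref{sec:Dual} we collect what we need about $Y$ and bound the rank of its general point. In Section~\ref{sec:Steps} we regard one step of deflation as a correspondence from $Y$ to itself and show that it takes general points to general points. The results above are deduced in Section~\ref{sec:Proofs}.

\section{The dual variety of the rank-one tensors}\label{sec:Dual}

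\subsection*{Rank-one tensors and critical points}

Put $V_\ell:=\CC^{n_\ell+1}$, $n:=n_1+\cdots+n_p$ and $t:=\dim T$. Let $X\subseteq T$ be the set of tensors
\begin{equation}\label{eq:x}
x=v_1^{d_1}\otimes\cdots\otimes v_p^{d_p},\qquad v_\ell\in V_\ell.
\end{equation}
This is an irreducible closed cone of dimension $n+1$ which spans $T$, and its projectivisation $\Pe X\cong\prod_\ell\Pe V_\ell$ is smooth. The \emph{rank} of a tensor is the least number of elements of $X$ that add up to it. We write $\rgen$ for the rank of a general tensor.

For nonzero $x\in X$ let $N_x:=(T_xX)^\perp$ be the normal space. We call $x$ a \emph{critical rank-one tensor} for $f$ if $f-x\in N_x$, and \emph{isotropic} if $(x|x)=0$. Every nonzero real $f$ has a non-isotropic critical rank-one tensor, namely a closest real point of $X$.

The inner product is arbitrary unless we say otherwise. The \emph{Frobenius} inner product is determined by
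\[ (u_1^{d_1}\otimes\cdots\otimes u_p^{d_p}\,|\,v_1^{d_1}\otimes\cdots\otimes v_p^{d_p})=\prod_\ell(u_\ell|v_\ell)^{d_\ell}, \]
with the standard bilinear forms on the right.

\subsection*{The intersection of two tangent spaces}

For nonzero $x$ as in \eqref{eq:x} and $w\in V_\ell$, let $x[\ell,w]$ be the tensor obtained by replacing one copy of $v_\ell$ by $w$. These tensors span $T_xX$, and they give an isomorphism
\begin{equation}\label{eq:Tangent}
\bigoplus_\ell V_\ell/\CC v_\ell\;\cong\;T_xX/\CC x.
\end{equation}
Given a second nonzero tensor $u=u_1^{d_1}\otimes\cdots\otimes u_p^{d_p}$, set
\[ A(u,x):=\{\ell\mid\pt{u_\ell}\neq\pt{v_\ell}\},\qquad \delta(u,x):=\sum_{\ell\in A(u,x)}d_\ell. \]
A general pair has $\delta(u,x)=D$.

\begin{lem}\label{lem:Tangent}
We have $x\in T_uX$ if and only if $\delta(u,x)\leq1$. If $\delta(u,x)=2$, then the tensors $x[\ell,u_\ell]$ with $\ell\in A(u,x)$ form a basis of $T_uX\cap T_xX$. If $\delta(u,x)\geq3$, then $T_uX\cap T_xX=0$.
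\end{lem}

\begin{proof}
Choose a basis of each $V_\ell$ that contains $v_\ell$, and also $u_\ell$ if $\ell\in A(u,x)$. We obtain a basis of $T$ consisting of monomials with $D$ letters, and up to scalars $u$ and $x$ belong to it. The tangent space at either of them is spanned by the monomials that differ from it in at most one letter. Hence the intersection is spanned by the monomials that are within one change of both. Since $\delta(u,x)$ is the number of changes needed to turn $x$ into $u$, all three statements follow.
\end{proof}

\subsection*{The dual variety}

From now on we assume that $D\geq3$. Let
\[ \cN:=\{(\pt u,g)\in\Pe X\times T\mid g\in N_u\}. \]
This is a vector bundle of rank $t-n-1>0$ over $\Pe X$, so it is irreducible of dimension $t-1$. Its real points are Zariski dense. The image $Y$ of $\cN$ in $T$ is an irreducible closed cone, the \emph{dual variety} of $X$. Every residual $f_j$ with $j\geq1$ lies in $Y$. For $g\in Y$ put
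\[ C_g:=\{0\}\cup\{u\in X\setminus\{0\}\mid g\in N_u\}. \]
We use two classical facts; see \cite[Chapter 1, Theorem 1.1 and Corollary 5.11]{GKZ}. Neither depends on the form by which $T$ is identified with its dual space.

\begin{lem}\label{lem:GKZ}
\begin{enumerate}
\item If $g\neq0$ is a smooth point of $Y$, then $C_g=(T_gY)^\perp$.
\item The variety $Y$ is a hypersurface if and only if $n_\ell\leq\sum_{i\neq\ell}n_i$ for every $\ell$ with $d_\ell=1$.
\end{enumerate}
\end{lem}

\subsection*{Formats with a long factor}

Suppose that $Y$ is not a hypersurface. After renumbering we have $d_p=1$ and $n_p>n':=n_1+\cdots+n_{p-1}$, and we say that the last factor is \emph{long}. In this situation we write
\[ T=W\otimes V,\qquad V:=V_p,\qquad m:=\dim V,\qquad c:=m-n'\geq2. \]
Let $X'\subseteq W$ be the cone of rank-one tensors of order $D-1$. Each $g\in T$ defines a linear map $\hat g:W\to V^*$ by $\hat g(a)(w):=(g|a\otimes w)$, and this identifies $T$ with $\operatorname{Hom}(W,V^*)$. Set
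\[ \cN':=\{(\pt a,g)\in\Pe X'\times T\mid\hat g(a)=0\}. \]
This is a vector bundle over $\Pe X'$, irreducible of dimension $n'+t-m=t-c$. For $(\pt a,g)\in\cN'$, let $K(a,g)\subseteq V$ be the annihilator of $\hat g(T_aX')$. Its dimension is at least $c$.

\begin{lem}\label{lem:Long}
For nonzero $a\in X'$ and $w\in V$, we have $g\in N_{a\otimes w}$ if and only if $\hat g(a)=0$ and $w\in K(a,g)$. The image of $\cN'$ in $T$ is $Y$, and $Y$ has codimension $c$.
\end{lem}

\begin{proof}
The first statement holds because $T_{a\otimes w}X=a\otimes V+T_aX'\otimes w$. As $K(a,g)$ is never zero, the image of $\cN'$ is $Y$. Since $m\geq n'$, there is a pair in $\cN'$ with $\ker\hat g\cap T_aX'=\CC a$. Then $\pt a$ is isolated in $\Pe X'\cap\Pe(\ker\hat g)$, which is the fibre over $g$. Hence $\dim Y=\dim\cN'$.
\end{proof}

\subsection*{The rank of a general point of the dual variety}

\begin{prop}\label{prop:Rank}
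Take the Frobenius inner product. A sufficiently general $g\in Y$ has rank $\rgen-1$ in the formats of Theorem~\ref{thm:Rank}(1), and rank at least $\rgen$ in all other formats.
\end{prop}

\begin{proof}
Put $k:=\rgen-1\geq1$. The tensors of rank at most $k$ form a constructible set, whose closure $\Sigma$ is irreducible and different from $T$. Note that the formats of Theorem~\ref{thm:Rank}(1) have a long factor, with $m\geq\dim W$.

First let $Y$ be a hypersurface, and suppose that $Y\subseteq\Sigma$. Then $Y=\Sigma$. For general $y_1,\ldots,y_k\in X$, the tangent space of $\Sigma$ at $\sum_iy_i$ is $\sum_iT_{y_i}X$ by Terracini's lemma. So by Lemma~\ref{lem:GKZ}(1), the space $\bigcap_iN_{y_i}$ is spanned by a single tensor $x$ as in \eqref{eq:x}.

Use the bilinear form to view tensors as multihomogeneous polynomials on $V_1\times\cdots\times V_p$. Then $N_y$ consists of the polynomials that are singular at the point corresponding to $y$. The polynomial $x$ is a product of $D$ linear forms, so at each $y_i$ at least two of these, counted with multiplicity, vanish. Now $\pt x$ is a symmetric rational function of $(y_1,\ldots,y_k)$ on the irreducible variety $X^k$. Hence each form $(v_\ell|.)$ vanishes either at all of the general points $y_i$ or at none of them. So two of the $D$ linear factors vanish at all $y_i$. Replacing a third factor by a non-proportional linear form on the same space gives an element of $\bigcap_iN_{y_i}$ that is independent of $x$. This contradiction shows that $Y\not\subseteq\Sigma$.

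Now let the last factor be long. By Lemma~\ref{lem:Long}, $Y$ is the union of the spaces $L_a:=a^\perp\otimes V$ with $a=a_1^{d_1}\otimes\cdots\otimes a_{p-1}^{d_{p-1}}\neq0$. The group $\prod_\ell\mathrm{GL}(V_\ell)$ preserves rank and permutes these spaces transitively, so it is enough to consider a general $g$ in one $L_a$. The rank of $g$ is the least number of elements of $X'$ whose span contains the slices of $g$ in $W$. These slices span a subspace of $a^\perp$ of dimension $\min(m,\dim W-1)$.

Assume that $m\geq\dim W$. Then $\rgen=\dim W$. The tensor $g$ has rank $\rgen-1$ if $X'\cap a^\perp$ spans $a^\perp$, and rank $\rgen$ otherwise. If all $d_\ell$ equal $1$, then $a^\perp$ is the sum of the spaces $V_1\otimes\cdots\otimes a_\ell^\perp\otimes\cdots\otimes V_{p-1}$, so we are in the first case. If some $d_\ell\geq2$, then $X'\cap a^\perp$ is perpendicular to $a[\ell,w]$ for all $w\in V_\ell$, so we are in the second.

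Finally assume that $m<\dim W$, and suppose that a general $g\in L_a$ has rank at most $k$. Then $k\geq m$. Consider
\[ \sigma:P:=(X')^k\times V^k\to\Sigma,\qquad (y_1,\ldots,y_k,w_1,\ldots,w_k)\mapsto\sum_iy_i\otimes w_i. \]
The set $\sigma^{-1}(L_a)$ is defined by $\sum_i(a|y_i)w_i=0$. The part where some $(a|y_i)$ is nonzero has codimension $m$ in $P$, and the remaining part has codimension $k\geq m$. On the other hand, all nonempty fibres of $\sigma$ have dimension at least $\dim P-(t-1)$, and the image of $\sigma$ contains a dense open subset of $L_a$. Therefore
\[ \dim\sigma^{-1}(L_a)\geq(t-m)+\dim P-(t-1)=\dim P-m+1, \]
a contradiction.
\end{proof}

\section{The variety of deflation steps}\label{sec:Steps}

\subsection*{Only one component matters}

We record a residual $g$, a point at which it is normal to $X$, and the next term of the deflation.

\begin{defn}
The \emph{variety of deflation steps} is
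\[ \Gamma:=\{(\pt u,g,x)\in\cN\times X\mid(x|x)\neq0,\ g-x\in N_x\}. \]
We write $\Gamma_0$ for its open subset where $\delta(u,x)\geq3$.
\end{defn}

\begin{lem}\label{lem:Gamma}
The variety $\Gamma_0$ is irreducible of dimension $t-1$, and $\Gamma\setminus\Gamma_0$ has smaller dimension. The projections from $\Gamma_0$ to $\cN$ and to $\Pe X\times X$ are dominant.
\end{lem}

\begin{proof}
Fix $\pt u$ and a non-isotropic $x$, and put $E:=T_uX\cap T_xX$. The conditions on $g$ say that the linear form $(g|.)$ vanishes on $T_uX$ and agrees with $(x|.)$ on $T_xX$. They can be met if and only if $x\perp E$, and then the solutions form an affine space of dimension $t-2(n+1)+\dim E$.

Since $D\geq3$, the pairs with $\delta(u,x)\geq3$ form a dense open subset of $\Pe X\times X$, which has dimension $2n+1$. For these pairs $E=0$ by Lemma~\ref{lem:Tangent}. So $\Gamma_0$ is an affine bundle over this open set, and it is irreducible of dimension $t-1$.

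If $\delta(u,x)\leq1$, then $x\in E$, and $x\perp E$ is impossible. It remains to consider $\delta(u,x)=2$. Fix $A=A(u,x)$, so that $\dim E=|A|$. For $\ell\notin A$ the point $\pt{u_\ell}$ is determined by $x$. For $\ell\in A$ we need $(x|x[\ell,u_\ell])=0$. This linear condition on $u_\ell$ is nontrivial, because its left-hand side equals $(x|x)$ at $u_\ell=v_\ell$. Hence this part of $\Gamma$ has dimension at most
\begin{equation}\label{eq:Count}
(n+1)+\sum_{\ell\in A}(n_\ell-1)+t-2(n+1)+|A|\;=\;t-1-\sum_{\ell\notin A}n_\ell.
\end{equation}
As $D\geq3$, some index lies outside $A$, so this is less than $t-1$.

Every real point $(\pt u,g)$ of $\cN$ with $g\neq0$ lifts to $\Gamma$, so $\Gamma\to\cN$ is dominant. By the dimension bound just proved, so is $\Gamma_0\to\cN$.
\end{proof}

\subsection*{The next residual is general}

The following lemma is the main step. In both of its cases we run the deflation backwards and show that the previous residual cannot move.

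\begin{lem}\label{lem:Dominant}
The map $\Gamma_0\to Y$, $(\pt u,g,x)\mapsto g-x$, is dominant.
\end{lem}

\begin{proof}
First let $Y$ be a hypersurface. By Lemma~\ref{lem:Gamma} we may pick $\gamma=(\pt u,g,x)\in\Gamma_0$ such that $g$ is a nonzero smooth point of $Y$ and $(u|x)\neq0$. Consider
\[ \beta:\Gamma_0\to\cN,\qquad(\pt u,g,x)\mapsto(\pt x,g-x). \]
The points in the fibre through $\gamma$ have the form $(\pt{\tilde u},g+sx,(1+s)x)$ with $g+sx\in Y$. By Lemma~\ref{lem:GKZ}(1) we have $C_g=\CC u$ and $x\notin u^\perp=T_gY$. So the line $g+\CC x$ does not lie in $Y$, and only finitely many values of $s$ occur. For $s=0$ we must have $\pt{\tilde u}=\pt u$. Thus $\gamma$ is isolated in its fibre. Since $\Gamma_0$ and $\cN$ are irreducible of the same dimension, $\beta$ is dominant, and the lemma follows in this case.

Now let the last factor be long, and write $u=a\otimes w_0$ and $x=b\otimes w$. Both $(\pt a,g)$ and $(\pt b,g-x)$ lie in $\cN'$. We claim that the following holds at a general point of $\Gamma_0$:
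\begin{itemize}
\item[$(*)$] the spaces $K:=K(a,g)$ and $K':=K(b,g-x)$ have dimension $c$, and $(.|.)$ pairs $a\otimes K$ and $b\otimes K'$ nondegenerately.
\end{itemize}
This is an open condition on a pair of points of $\cN'$, so one example suffices.

Choose a $c$-dimensional subspace $K_0\subseteq V$ defined over $\RR$, and independent real vectors $w_0,w\in K_0$. Let $a,b\in X'$ be general. Then $\delta(u,x)=D$ and $x$ is non-isotropic. Moreover, $a\otimes K_0$ and $b\otimes K_0$ are paired nondegenerately, because for real $a=b$ the pairing is positive definite on real vectors.

Since $D-1\geq2$, Lemma~\ref{lem:Tangent} gives $b\notin T_aX'$ and $a\notin T_bX'$. So the images of $T_aX'$ and $T_bX'$ in $W/(\CC a+\CC b)$ both have dimension $n'$. The annihilator of $K_0$ in $V^*$ has dimension $n'$ as well, and a general linear map from $W/(\CC a+\CC b)$ to this annihilator is bijective on each of the two images. Such a map is induced by $\hat h$ for a tensor $h$ with
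\[ \hat h(a)=\hat h(b)=0,\qquad K(a,h)=K(b,h)=K_0. \]
By Lemma~\ref{lem:Long} we have $h\in N_u\cap N_x$. Take any $g_0$ with $(\pt u,g_0,x)\in\Gamma_0$. Then $(\pt u,h+\varepsilon g_0,\varepsilon x)$ lies in $\Gamma_0$ for all $\varepsilon\neq0$. As $\varepsilon\to0$, its two associated points in $\cN'$ tend to $(\pt a,h)$ and $(\pt b,h)$. The open condition holds for this limit pair, so $(*)$ holds for small $\varepsilon$. This proves the claim.

Pick $\gamma=(\pt u,g,x)\in\Gamma_0$ that satisfies $(*)$ and for which $g$ is a nonzero smooth point of $Y$. Consider
\[ \beta':\Gamma_0\to\cN',\qquad(\pt u,g,b\otimes w)\mapsto(\pt b,g-b\otimes w). \]
If $(\pt{\tilde u},\tilde g,\tilde x)$ lies in the fibre through $\gamma$, then $x$ and $\tilde x$ lie in $b\otimes K'$ by Lemma~\ref{lem:Long}. Hence $\tilde g=g-x+\tilde x$ lies in $Y\cap(g+b\otimes K')$. Since $a\otimes K\subseteq C_g=(T_gY)^\perp$, condition $(*)$ yields $T_gY\cap(b\otimes K')=0$. So $g$ is isolated in $Y\cap(g+b\otimes K')$.

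Near $\gamma$, the fibre therefore satisfies $\tilde g=g$, $\tilde x=x$ and $\pt{\tilde u}\in\Pe C_g$, and it has dimension at most $c-1$. The image of $\beta'$ then has dimension at least $(t-1)-(c-1)=\dim\cN'$. So $\beta'$ is dominant, and we conclude by Lemma~\ref{lem:Long}.
\end{proof}

\begin{prop}\label{prop:Step}
Let $Z$ be a proper closed subset of $Y$. If $g\in Y$ is sufficiently general, then every non-isotropic critical rank-one tensor $x$ for $g$ satisfies $g-x\notin Z$ and is not perpendicular to $C_g$.
\end{prop}

\begin{proof}
Let $B\subseteq\Gamma$ be the set where $\delta(u,x)\leq2$, or $g-x\in Z$, or $(u|x)=0$. By Lemmas~\ref{lem:Gamma} and~\ref{lem:Dominant} it has dimension less than $t-1$. So its image in $\cN$ misses a dense open subset $U$ of $\cN$. For a sufficiently general $g\in Y$ there exists a $u$ with $(\pt u,g)\in U$. For every $x$ as in the statement, $(\pt u,g,x)$ then lies in $\Gamma\setminus B$.
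\end{proof}

\begin{remark}
For matrices the sum on the right of \eqref{eq:Count} is empty, and all of $\Gamma$ lies over the pairs with $\delta(u,x)=2$. With the Frobenius inner product the condition $x\perp E$ then forces $(u|x)=0$. This orthogonality of consecutive terms is what makes the proof of Lemma~\ref{lem:Dominant} break down for the singular value decomposition.
\end{remark}

\subsection*{Isotropic limits}

In this subsection we use the Frobenius inner product. Over $\CC$, critical points can escape to infinity in isotropic directions, and we need to exclude this near a general point of $Y$. For nonzero $x$ as in \eqref{eq:x}, let
\[ R_x:=\operatorname{span}\{x[\ell,w]\mid1\leq\ell\leq p,\ w\in v_\ell^\perp\}\subseteq T_xX. \]
Since $x\perp R_x$, every $f$ for which $x$ is critical satisfies $f\perp R_x$. This is the condition that $x$ lie in the critical space of $f$, introduced by Draisma, Ottaviani and Tocino \cite{DOT} for partially symmetric tensors. Its advantage here is that it is a closed condition on $(\pt x,f)\in\Pe X\times T$. Indeed, whether or not $v_\ell$ is isotropic, $v_\ell^\perp$ is the set of vectors $Mv_\ell$ with $M$ skew-symmetric.

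\begin{lem}\label{lem:Limit}
Let $g\in Y$ be sufficiently general. Let $(g_i)$ be a sequence in $T$ that converges to $g$, and let $y_i$ be a critical rank-one tensor for $g_i$. Then a subsequence of $(y_i)$ converges, either to $0$ or to a non-isotropic critical rank-one tensor for $g$.
\end{lem}

\begin{proof}
We first show that the triples $(\pt u,g,\pt x)\in\cN\times\Pe X$ with
\[ (u|u)\neq0,\qquad(x|x)=0,\qquad\delta(u,x)\geq2,\qquad g\perp R_x \]
form a set of dimension at most $t-2$. We stratify it by the set $I:=\{\ell\mid(v_\ell|v_\ell)=0\}$, the set $A:=A(u,x)$, and the number $e:=\dim(T_uX\cap R_x)$. Note that $\emptyset\neq I\subseteq A$.

The point $\pt x$ varies in a set of dimension $n-|I|$. The space $R_x$ contains $x$. Under \eqref{eq:Tangent}, $R_x/\CC x$ is the direct sum of the spaces $v_\ell^\perp/\CC v_\ell$ for $\ell\in I$ and $V_\ell/\CC v_\ell$ for $\ell\notin I$. So $\dim R_x=n-|I|+1$. If $\pt u$ varies in a set of dimension at most $s$ for each fixed $\pt x$, then the stratum has dimension at most
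\[ (n-|I|)+s+\bigl(t-(n+1)-(n-|I|+1)+e\bigr)=t-2+(s+e-n). \]
If $\delta(u,x)\geq3$, then $e=0$ and we can take $s=n$. If $\delta(u,x)=2$, then $e\leq2$ and we can take $s=n-1$, because some index lies outside $A$. If moreover $e=2$, then $x[\ell,u_\ell]\in R_x$ for all $\ell\in A$. For $\ell\in I$ this forces $u_\ell\perp v_\ell$, so we can take $s=n-2$. In all cases $s+e\leq n$, as required.

Since $\dim\cN=t-1$, a sufficiently general $g\in Y$ has a non-isotropic $u\in C_g$ with the following property: every nonzero isotropic $x\in X$ with $g\perp R_x$ satisfies $\delta(u,x)=1$.

Now pass to a subsequence for which $\pt{y_i}$ converges to a point $\pt x\in\Pe X$. Then $g\perp R_x$. If $x$ is non-isotropic, write $y_i=c_iz_i$ with $z_i\to x$. The scalars $c_i=(g_i|z_i)/(z_i|z_i)$ converge, so $y_i$ converges to some $y\in\CC x$. As $\cN$ is closed, we have $g-y\in N_x$, and we are done.

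If $x$ is isotropic, then it differs from $u$ in a single factor $V_\ell$, with $d_\ell=1$. Writing this factor last, we have $u=a\otimes w_0$ with $(a|a)\neq0$, and $y_i=a_i\otimes w_i$ with $a_i\to a$. For each $w\in V_\ell$, criticality gives
\[ (a_i|a_i)(w_i|w)=(g_i|a_i\otimes w)\longrightarrow(g|a\otimes w)=0, \]
where the last equality holds because $a\otimes w\in T_uX$. Hence $w_i\to0$ and $y_i\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Put $Z_r:=Z$. For $j=r-1,\ldots,1$ choose a proper closed subset $Z_j\subset Y$ that contains $0$ and the singular locus of $Y$, and outside which the conclusion of Proposition~\ref{prop:Step} holds for $Z_{j+1}$.

The pairs $(x,g)$ with $x\in X\setminus\{0\}$ and $g\in N_x$ form an irreducible variety of dimension $t$. Those with $g\in Z_1$ or $(x|x)=0$ form a proper closed subset, so a sufficiently general $f$ is not the sum of such a pair. For such an $f$, every deflation has $(x_1|x_1)\neq0$ and $f_1\notin Z_1$. If the deflation is non-isotropic, then $f_j\notin Z_j$ for all $j\leq r$ by induction.

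Let $r\geq2$ and put $g:=f_{r-1}$. By Lemma~\ref{lem:GKZ}(1), $C_g$ is a linear space. It lies in $X$ and contains $x_{r-1}$, so it is contained in $T_{x_{r-1}}X$. Hence $g$ is perpendicular to $C_g$, whereas $x_r$ is not, by Proposition~\ref{prop:Step}. So $f_r=g-x_r$ is not perpendicular to $T_{x_{r-1}}X$.

For the Frobenius inner product we also require each $Z_j$ with $j<r$ to contain the exceptional set of Lemma~\ref{lem:Limit}. Applied to constant sequences, that lemma shows that all critical rank-one tensors for a point of $Y\setminus Z_j$ are non-isotropic. The same induction then proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Real}]
Apply Theorem~\ref{thm:Main} with $Z=\{0\}$ for every $r$. The real points of the countably many exceptional sets form a set of measure zero, and this gives the first statement. If $x_1+\cdots+x_r$ were a best approximation of real rank at most $r$, then $x_{r-1}$ would be a best rank-one approximation of $f_r+x_{r-1}$. Then $f_r$ would lie in $N_{x_{r-1}}$, which the theorem excludes.
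\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DL}]
The varieties of \cite[Section 4]{HT} are given by $\DL_0=\{0\}$ and
\[ \DL_r=\overline{\{y+h\mid y\in X\setminus\{0\},\ h\in N_y\cap\DL_{r-1}\}}. \]
We show by induction that $Y\not\subseteq\DL_r$. This is clear for $r=0$. Assume that $Z:=Y\cap\DL_{r-1}$ differs from $Y$, and choose $g\in Y\setminus Z$ for which Proposition~\ref{prop:Step} and Lemma~\ref{lem:Limit} hold.

Suppose that $g\in\DL_r$. The Zariski closure of a constructible set equals its Euclidean closure, so $g$ is a limit of sums $y_i+h_i$ with $y_i\in X\setminus\{0\}$ and $h_i\in N_{y_i}\cap Z$. By Lemma~\ref{lem:Limit} we may assume that $y_i$ converges to a tensor $y$ that is zero or a non-isotropic critical rank-one tensor for $g$. Then $g-y=\lim h_i$ lies in $Z$. In the first case this contradicts the choice of $g$, and in the second it contradicts Proposition~\ref{prop:Step}.

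In a real two-orthogonal decomposition, each term is normal to $X$ at all other terms. So the terms form a deflation that reaches zero \cite{RHST}. They are pairwise orthogonal, so there are at most $t$ of them. Hence all two-orthogonal tensors lie in the proper closed subset $\DL_0\cup\cdots\cup\DL_t$ of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rank}]
Apply Theorem~\ref{thm:Main} with $Z$ equal to the exceptional set in Proposition~\ref{prop:Rank}.
\end{proof}

Two related questions remain open. For symmetric tensors the chain $\DL_1\subseteq\DL_2\subseteq\cdots$ stabilises \cite{HT}. We have shown that its members are proper in every format of order at least three, but we do not decide in which of the other formats it stabilises, or whether its union can be dense. Also, our arguments need $f$ to be general in $T$. We expect, but have not proved, that deflation also fails to terminate for a general tensor of any fixed rank at least two.

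\end{document}
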